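# The $L^p$-range of the Cauchy–Riemann equation on the three-dimensional Lie ball

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathcal D\subseteq\mathbb C^n$ be a bounded pseudoconvex domain and $1\le p<\infty$. We say that $\bar\partial$ is *solvable in $L^p$* if every $\bar\partial$-closed $(0,1)$-form with coefficients in $L^p(\mathcal D)$ equals $\bar\partial u$ for some $u\in L^p(\mathcal D)$. This always holds for $p=2$ (cf. [Hö65]). It holds for all $p$ on strictly pseudoconvex domains (cf. [Ke71], [Øv71]) and for $1<p<\infty$ on smoothly bounded convex domains in $\mathbb C^2$ (cf. [Po91]), while it may fail for $p>2$ on general pseudoconvex domains (cf. [FS91]).

Irreducible bounded symmetric domains of rank at least two are covered by none of these results for $p\ne2$. Estimates for $\bar\partial$ on them, in the supremum norm, were asked for by Henkin and Leiterer [HL84]. We refer to [DLT23] for the history of this question and for pointwise bounds on the canonical solution. As far as we know, the set of finite exponents for which $\bar\partial$ is solvable has not been determined for any such domain.

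In this paper we determine it for the smallest one,
$$\mathcal D_3=\{z\in \operatorname{Sym}(2,\mathbb C):\|z\|<1\}.$$
This domain is linearly equivalent to the Lie ball in $\mathbb C^3$ and biholomorphic to the Siegel upper half-space of degree two.

**Theorem IV.2.** *Let $1\le p<\infty$. Then $\bar\partial$ is solvable in $L^p(\mathcal D_3)$ if and only if $p<8$.*

The Bergman projection of $\mathcal D_3$ has the smaller critical exponent $7$. This follows from the Littlewood–Paley theory of [BBGR04] and the decoupling theorem of [BD15] (see [BN15]). The gap between the two exponents cannot be bridged by a linear method:

**Proposition I.5.** *For $7<p<\infty$ there is no bounded linear solution operator for $\bar\partial$ in $L^p(\mathcal D_3)$.*

Thus for $7<p<8$ every closed $L^p$-form has a solution in $L^p$, although its canonical solution need not lie in $L^p$. Solvability without a linear right inverse was found for the divergence equation in [BB03].

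The necessity of $p<8$ comes from representation theory, and the argument applies to all domains of tube type.

**Theorem I.3.** *Let $\mathcal D\subseteq\mathbb C^n$ be an irreducible bounded symmetric domain of tube type and rank $r\geq2$, in its circled realization. If $4+\frac{2r}{n-r}\le p<\infty$, then $\bar\partial$ is not solvable in $L^p(\mathcal D)$.*

For the sufficiency we pass to the tube over the cone $\Omega$ of positive definite matrices and take Fourier transforms. One then has to add up waves with frequencies close to $\partial\Omega$, and such waves may focus. However, functions with spectrum inside $\Omega$ extend holomorphically and may be added freely. An alternating sum of consecutive points of a parabola lies inside the parabola. This allows us to remove the focusing by a Schur type recursion, of the kind used by Fournier [Fo74] to construct bounded analytic functions with prescribed lacunary coefficients. No decoupling theorem is needed.

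The construction uses the linear order of the points on a parabola. For the remaining domains of tube type we prove only Theorem I.3, and we do not know whether its exponent is sharp.

## I. An obstruction on domains of tube type

In this section we construct closed forms all of whose solutions are large near the Shilov boundary.

### Harmonic polynomials

Let $V$ be a simple euclidean Jordan algebra of dimension $n$, rank $r\geq 2$ and Peirce constant $d$. Let $\Delta$ be its determinant, and put
$$\nu=(r-1)\frac d2=\frac nr-1 .$$
We write $\mathcal D\subseteq V_{\mathbb C}$ for the associated bounded symmetric domain and $K$ for the identity component of its linear automorphism group.

We use the following facts (cf. [FK94, Chs. X–XII]). For a Jordan frame $c_1,\dots,c_r$, each $z\in\mathcal D$ has the form $k\sum s_jc_j$ with $k\in K$ and $0\le s_j<1$. Then $|\Delta(z)|=\prod s_j$, and in the variables $y_j=1-s_j^2$ Lebesgue measure is a multiple of
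$$\prod_{i<j}|y_i-y_j|^d\,dy\,dk. \tag{1.1}$$
The polynomials on $V_{\mathbb C}$ decompose into mutually inequivalent irreducible $K$-modules $\mathcal P_{\mathbf m}$, where $m_1\ge\dots\ge m_r\ge0$. The multiples of $\Delta$ form the sum of those with $m_r>0$. We denote by $\mathcal H$ the sum of those with $m_r=0$.

If $K_{\mathbf m}$ is the Fischer reproducing kernel of $\mathcal P_{\mathbf m}$, then by [FK90, Th. 3.8]
$$\prod_j(1-ss_j^2)^{-\nu}=\sum_{\mathbf m}(\nu)_{\mathbf m}\,s^{|\mathbf m|}K_{\mathbf m}(z,z),\qquad 0<s<1. \tag{1.2}$$
Here $(\nu)_{\mathbf m}=\prod_j(\nu-(j-1)\frac d2)_{m_j}$ is positive for $m_r=0$ and vanishes otherwise. Hence (1.2) is a series $\sum_i|F_i(z)|^2$ with $F_i\in\mathcal H$.

**Definition I.1.** (a) We write $Z^p$ for the Banach space of $\bar\partial$-closed $(0,1)$-forms with coefficients in $L^p(\mathcal D)$.

(b) Put $\mathcal D^-=\{z\in\mathcal D:|\Delta(z)|\le\frac34\}$ and $\mathcal D^+=\mathcal D\setminus\mathcal D^-$. Fix a smooth function $\vartheta$ which is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. For $F\in\mathcal H$ we set
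$$u_F=\vartheta(|\Delta|)\,F/\Delta .$$
Then $|u_F|\ge|F|$ on $\mathcal D^+$, whereas $\bar\partial u_F$ vanishes on $\mathcal D^+$ and is bounded by $C|F|$ on $\mathcal D^-$. ∎

**Lemma I.2.** *If $F\in\mathcal H$ and $G$ is holomorphic on $\mathcal D$, then $\int_Ku_F(kz)\overline{G(kz)}\,dk=0$ for all $z\in\mathcal D$.*

**Proof.** Since $|\Delta|$ is $K$-invariant, the integral is a multiple of $\int_KF(kz)\overline{(\Delta G)(kz)}\,dk$. The functions $F$ and $\Delta G$ have no $K$-type in common. ∎

### Failure of solvability

**Theorem I.3.** *If $4+\frac2\nu\le p<\infty$, then $\bar\partial$ is not solvable in $L^p(\mathcal D)$.*

**Proof.** Assume the contrary. By the open mapping theorem, for each $F\in\mathcal H$ there is a holomorphic $G$ with $\|u_F+G\|_p\le C\|\bar\partial u_F\|_p$. Hölder's inequality on $K$ and Lemma I.2 give
$$\int_{\mathcal D^+}\Big(\int_K|F(kz)|^2dk\Big)^{p/2}dz\le C\int_{\mathcal D^-}|F|^p .$$
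We apply this to finite sums $F=\sum\pm F_i$ and average over the signs, using Jensen's inequality on the left and Khintchine's inequality on the right. Then we pass to the full series by monotone convergence.

Put $\gamma=p\nu/2$ and $\varepsilon=1-s\le\frac12$. Since $1-ss_j^2$ is comparable to $\varepsilon+y_j$, we obtain
$$\int_{\mathcal D^+}\prod_j(\varepsilon+y_j)^{-\gamma}\,dz\le C\int_{\mathcal D^-}\prod_j(\varepsilon+y_j)^{-\gamma}\,dz \tag{1.3}$$
with $C$ independent of $\varepsilon$. Our hypothesis says that $\gamma\ge1+(r-1)d$.

Order the variables so that $y_r$ is the largest, and put $\beta=(r-1)(1-\gamma)+\frac d2(r-1)(r-2)$. On $\mathcal D^-$ the variable $y_r$ is bounded away from $0$. We use (1.1) and substitute $y_j=\varepsilon x_j$ for $j<r$. The right hand side of (1.3) is then at most
$$C\varepsilon^\beta\int_{\mathbb R_+^{r-1}}\prod_{j<r}(1+x_j)^{(r-2)d-\gamma}\,dx\le C\varepsilon^\beta .$$
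For a small fixed $c>0$, the set $\mathcal D^+$ contains the region where $y_1,\dots,y_{r-1}\le\varepsilon$ and $2\varepsilon\le y_r\le c$. So the left hand side is at least a positive multiple of
$$\varepsilon^\beta\int_{2\varepsilon}^cy^{(r-1)d-\gamma}\,dy\ge\varepsilon^\beta\log\frac c{2\varepsilon}.$$
For $\varepsilon\to0$ this is a contradiction. ∎

**Remark I.4.** The number $\nu$ is the largest singular point of the Wallach set, and $\mathcal H$ consists of the $K$-finite vectors of the corresponding unitary highest weight representation (cf. [VR76], [Wa79]). The matrix coefficient of its highest weight vector has modulus $\prod y_j^{\nu/2}$. So $4+2/\nu$ is the exponent above which this coefficient is $p$-integrable modulo the center. ∎

### Linear solution operators

**Proposition I.5.** *Let $\mathcal D=\mathcal D_3$ and $7<p<\infty$. There is no bounded linear map $S:Z^p\to L^p(\mathcal D)$ with $\bar\partial Sf=f$ for all $f\in Z^p$.*

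**Proof.** Suppose that $S$ exists. After averaging over $K$, we may assume that it commutes with $K$. Then $F\mapsto\Delta\cdot(S\bar\partial u_F-u_F)$ is an equivariant map from $\mathcal H$ to the holomorphic multiples of $\Delta$, and so it vanishes. Hence
$$\int_{\mathcal D^+}|F|^p\le C\int_{\mathcal D^-}|F|^p\qquad(F\in\mathcal H). \tag{1.4}$$
For large $m$ we take
$$F(z)=\int_0^{2\pi}(v_\phi^\top zv_\phi)^m\,d\phi\in\mathcal P_{(m,0)},\qquad v_\phi=(\cos\phi,\sin\phi)^\top .$$
We have $|F|\ge c$ on the operator norm balls of radius $\frac1{2m}$ around the matrices $(1-\frac1m)e^{i\theta}\mathbf 1$. These lie in $\mathcal D^+$, and their union has volume at least $cm^{-5}$.

On $\mathcal D^-$ write $z=k^\top\operatorname{diag}(s_1,s_2)k$ with $k\in U(2)$ and $s_1\ge s_2$, so that $s_2\le\sqrt3/2$. The part where $s_1\le\frac9{10}$ contributes an exponentially small amount. Elsewhere, for unit vectors $v$,
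$$|v^\top zv|\le s_1\big(1-c\operatorname{dist}([v],P)^2\big),\qquad P=[k^{-1}(1,0)^\top]\in\mathbb{CP}^1 .$$
Therefore
$$|F(z)|\le Cm^{-1/2}s_1^m\exp\big(-cm\operatorname{dist}(P,\mathbb{RP}^1)^2\big).$$
The point $P$ is uniformly distributed, so $\int_{\mathcal D^-}|F|^p\le Cm^{-p/2-3/2}$. Now (1.4) forces $p\le7$. ∎

## II. A nonlinear summation of waves

From now on $V=\operatorname{Sym}(2,\mathbb R)$ with $\langle\xi,x\rangle=\operatorname{tr}(\xi x)$, the unit matrix is $e$, and $\Omega$ is the cone of positive definite matrices. In this section we show that waves with spectrum near $\partial\Omega$ add up with square root cancellation, modulo a function with spectrum in $\Omega$.

### Coordinates and multipliers

We parametrize $y\in\Omega$ and the half-space $\{\xi_1>0\}$ by
$$y=\begin{pmatrix}\rho+ta^2&ta\\ta&t\end{pmatrix}\quad(\rho,t>0),\qquad \xi=\begin{pmatrix}\xi_1&-\xi_1b\\-\xi_1b&\xi_1b^2+\delta\end{pmatrix}.$$
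Then $dy=t\,d\rho\,dt\,da$, and $\xi\in\Omega$ if and only if $\delta>0$. Let
$$g_yx=\gamma x\gamma^\top,\qquad\gamma=\begin{pmatrix}\sqrt\rho&a\sqrt t\\0&\sqrt t\end{pmatrix}.$$
These maps form a group, $g_ye=y$, and $\det g_y=(\rho t)^{3/2}$. The adjoint acts by
$$g_y^*:(\xi_1,b,\delta)\mapsto\big(\rho\xi_1,\ \sqrt{t/\rho}\,(b-a),\ t\delta\big). \tag{2.1}$$
For a function $\sigma$ of $\xi$ we put $\sigma_y=\sigma\circ g_y^*$.

The *spectrum* of a function is the support of its Fourier transform. We write $\sigma(D)$ for the Fourier multiplier with symbol $\sigma$, and $|\sigma|_1$ for the total variation of its convolution kernel. This quantity bounds the norm of $\sigma(D)$ on every $L^p(V)$. It is submultiplicative, invariant under linear substitutions, and bounded on bounded subsets of $C_c^\infty(V)$. For a symbol depending only on $\xi_1$ it is the corresponding quantity in one variable. If $F$ has compact spectrum, then $\sigma(D)F$ makes sense whenever $\sigma$ is smooth near this spectrum.

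We fix $\chi\in C_c^\infty(]-2,2[)$ equal to $1$ near $[-1,1]$, and $\omega\in C_c^\infty(]-1,1[)$ with $\sum_{l\in\mathbb Z}\omega(\cdot-l)=1$.

### Alternating sums

Let $M\ge16$ be an integer. For $0<\eta<\frac18$ and $l\in\mathbb Z$ we consider the compact sets
$$\Pi_l=\{|\xi_1-1|\le\eta,\ |Mb-l|\le1,\ |M^2\delta|\le2\},$$
$$\Pi_l^*=\{|\xi_1-1|\le2\eta,\ |Mb-l|\le2,\ |M^2\delta|\le4\},$$
$$Q=\{\tfrac12\le\xi_1\le2,\ -\tfrac12\le b\le\tfrac32,\ M^{-2}\le\delta\le2\}\subseteq\Omega .$$
We call $I\subseteq\{0,\dots,M-1\}$ *separated* if its elements differ by at least $8$. The device of reducing a cone to a parabola by a thin cut in $\xi_1$ is familiar from [PS07].

**Lemma II.1.** *There exists $\eta=\eta(M)$ with the following property. Let $l_1<\dots<l_s$ form a separated set with $s\ge2$, let $\xi^i\in\Pi^*_{l_i}$, and put $\xi=\xi^1-\xi^2+\xi^3-\dots\pm\xi^s$. Then $\xi\ne0$ for even $s$, and $\xi\in Q$ for odd $s$.*

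**Proof.** There are only finitely many separated sets. By compactness it suffices to treat the case where all $\xi^i_1=1$, provided that for odd $s$ we find $\xi$ in the interior of $Q$.

Let $(1,b_i,\delta_i)$ be the coordinates of $\xi^i$. The gaps $d_i=b_{i+1}-b_i$ are at least $4/M$, and their sum is at most $\frac54$. For even $s$ the off-diagonal entry of $\xi$ is $d_1+d_3+\dots+d_{s-1}>0$.

For $s=2\mu+1$ we have $\xi_1=1$ and
$$b=b_1+d_2+d_4+\dots+d_{2\mu}\in[b_1,b_s]\subseteq\,]-\tfrac12,\tfrac32[ .$$
Induction on $\mu$ gives
$$\delta-\sum_i(-1)^{i-1}\delta_i=\sum_i(-1)^{i-1}b_i^2-b^2=2\sum_{1\le i\le j\le\mu}d_{2i-1}d_{2j}.$$
The last expression lies between $32\mu M^{-2}$ and $\frac12(\frac54)^2$. Moreover $\sum|\delta_i|\le\min(12\mu M^{-2},\frac14)$. Hence $20M^{-2}\le\delta<2$. ∎

In what follows $\eta$ is chosen as in Lemma II.1. The recursion in the next proof is of the type used in [Fo74].

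**Lemma II.2.** *Let $I$ be separated. For $l\in I$ let $f_l\in L^2\cap L^\infty$ have spectrum in $\Pi_l^*$, and assume $\sum|f_l|^2\le1$. Then there is a function $B$ such that $B-\sum f_l$ has spectrum in $Q$ and*
$$\|B\|_\infty\le2,\qquad\|B\|_2^2\le2\sum\|f_l\|_2^2 .$$

**Proof.** We start with $(A,B)=(1,0)$, run through $I$ in increasing order, and at each step replace $(A,B)$ by
$$(A-B\overline{f_l},\ B+Af_l).$$
This multiplies $|A|^2+|B|^2$ by $1+|f_l|^2$. At the end we therefore have
$$|A|^2+|B|^2=\prod(1+|f_l|^2)\le1+2\sum|f_l|^2, \tag{2.2}$$
which gives the first bound.

Both $A-1$ and $B$ are sums of products $\pm f_{l_1}\overline{f_{l_2}}f_{l_3}\cdots$ with increasing indices. The products in $A-1$ have even length, those in $B$ have odd length, and the terms of length one add up to $\sum f_l$. By Lemma II.1, the spectrum of $B-\sum f_l$ lies in $Q$.

By the same lemma, $A-1$ is an integrable function whose spectrum avoids $0$. Thus $\int(A-1)=0$. We insert $|A|^2\ge1+2\operatorname{Re}(A-1)$ into (2.2) and integrate to get the second bound. ∎

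We put $\kappa=\max(0,\frac12-\frac1p)$. In the rest of this section $C_p$ depends only on $p$, and in particular not on $M$.

**Lemma II.3.** *Let $1\le p<\infty$, let $I$ be separated, and let $F_l\in L^p$, $l\in I$, have spectrum in $\Pi_l$. Then there is an $N\in L^p$ with spectrum in $Q$ such that*
$$\Big\|\sum F_l+N\Big\|_p\le C_pM^\kappa\Big(\sum\|F_l\|_p^p\Big)^{1/p}.$$

**Proof.** The symbol
$$P_l=\chi\big((\xi_1-1)/\eta\big)\cdot\chi\big(4(\xi_1-1)\big)\chi(Mb-l)\chi(M^2\delta/2)$$
is supported in $\Pi_l^*$ and equals $1$ near $\Pi_l$. By (2.1), the product of its last three factors arises from one fixed test function by a linear substitution. Thus $|P_l|_1\le C_0$ for an absolute constant $C_0$.

The $P_l$, $l\in I$, have disjoint supports. Hence $(F_l)\mapsto\sum P_l(D)F_l$ is bounded from $\ell^p(L^p)$ to $L^p$ for $p=1,2$, uniformly in $M$. By interpolation we may take $N=0$ for $p\le2$.

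Let $p>2$. For $\lambda\in2^{\mathbb Z}$ we put
$$E_{l,\lambda}=\{\lambda/2<|F_l|\le\lambda\},\qquad F_{l,\lambda}=P_l(D)(F_l1_{E_{l,\lambda}}).$$
Then $\sum_\lambda F_{l,\lambda}=F_l$ in $L^p$. Set $R=C_0\sqrt M$. Lemma II.2, applied to the functions $F_{l,\lambda}/(R\lambda)$, provides $G_\lambda$ such that $G_\lambda-\sum_lF_{l,\lambda}$ has spectrum in $Q$ and
$$|G_\lambda|\le2R\lambda,\qquad\|G_\lambda\|_2^2\le2C_0^2\lambda^2\sum_l|E_{l,\lambda}| .$$

For numbers $0\le x_\lambda\le1$ we have
$$\sum\lambda x_\lambda\le C_pX,\qquad\text{where } X^p=\sum\lambda^px_\lambda^2 .$$
Indeed, the terms with $\lambda\le X$ contribute at most $2X$. By the Cauchy–Schwarz inequality the others contribute at most $X^{p/2}(\sum_{\lambda>X}\lambda^{2-p})^{1/2}\le C_pX$.

We apply this pointwise to $x_\lambda=|G_\lambda|/(2R\lambda)$ and integrate:
$$\Big\|\sum_\lambda|G_\lambda|\Big\|_p^p\le C_pR^{p-2}\sum_{l,\lambda}\lambda^p|E_{l,\lambda}|\le C_pM^{p/2-1}\sum_l\|F_l\|_p^p .$$
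So $N=\sum G_\lambda-\sum F_l$ has the required properties. ∎

### Passing from one scale to the next

For $k\in\mathbb Z$ let $X_k$ be the space of all $F\in L^p(V)$ with compact spectrum in $\{|\xi_1-1|\le\eta,\ |\delta|\le2M^{-2k}\}$. We set
$$\omega_{kl}=\omega(M^kb-l),\qquad\|F\|_{X_k}^p=\sum_l\|\omega_{kl}(D)F\|_p^p,\qquad\varphi=\chi\big(2(\xi_1-1)/\eta\big).$$
Inserting cut-offs as in the definition of $P_l$, we see that $\|\omega_{kl}(D)F\|_p\le C\|F\|_p$ on $X_k$ with an absolute constant. Also $|\varphi|_1$ is an absolute constant.

**Proposition II.4.** *For each $F\in X_{k+1}$ there is an $N\in L^p$ with compact spectrum in $\Omega\cap\{\delta\ge M^{-2k-2}\}$ such that $\varphi(D)(F+N)\in X_k$ and*
$$\|\varphi(D)(F+N)\|_{X_k}\le C_pM^\kappa\|F\|_{X_{k+1}} .$$
*If $|b|\le b_0$ on the spectrum of $F$, then $|b|\le b_0+2M^{-k}$ on the spectrum of $N$.*

**Proof.** By (2.1) we may assume $k=0$. We divide the finitely many nonzero pieces $\omega_{1l}(D)F$ into blocks $mM\le l<(m+1)M$, and each block into residue classes modulo $8$. After the linear substitution $b\mapsto b-m$, Lemma II.3 applies to each nonempty class. Let $N$ be the sum of the resulting corrections.

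The corrected sum of a class in the $m$-th block has spectrum in $\{m-\frac12\le b\le m+\frac32,\ |\delta|\le2\}$. It therefore meets the supports of at most four of the $\omega_{0l}$, and each such support is met by at most $32$ classes. Summing $p$-th powers proves the estimate. The last assertion follows from the definition of $Q$. ∎

## III. Fourier analysis on the tube

In this section we show that a function on $T=V+i\Omega$ behaves like a Fourier–Laplace transform, up to errors controlled by its $\bar\partial$-derivative.

Let $1\le p<\infty$. We write $\|u\|$ for the norm in $L^p(T)$, $A^p$ for the subspace of holomorphic functions, and $u_y=u(\cdot+iy)$. By $|\bar\partial u|_*$ we denote the length of $\bar\partial u$ in the Bergman metric, which is a multiple of $\operatorname{tr}(y^{-1}dz\,y^{-1}d\bar z)$. This length is invariant under the maps $g_y$. Over compact subsets of $\Omega$ it is comparable to the euclidean length.

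**Definition III.1.** A function $u\in C^1(T)$ is called *admissible* if $u$ and $f=|\bar\partial u|_*$ belong to $L^p(T)$, and if $u$ and its first derivatives define continuous maps $\Omega\to L^p(V)$. ∎

Elements of $A^p$ are admissible by Cauchy's estimates. For admissible $u$ and $\tau\in C_c^\infty(V)$ we use the notation
$$\tau(D)U(y)=(\tau e^{\langle\cdot,y\rangle})(D)u_y .$$
The symbol $U(y)$ will only occur behind compactly supported multipliers. For $v\in V$ put $\bar\partial_v=\frac12(\partial_{x,v}+i\partial_{y,v})$. Then
$$\partial_{y,v}\,\tau(D)U(y)=-2i\,(\tau e^{\langle\cdot,y\rangle})(D)(\bar\partial_vu)_y. \tag{3.1}$$

We also cut off the Bochner–Martinelli kernel near the origin. This gives integrable functions $\Gamma_0,\dots,\Gamma_3$ on $\mathbb C^3$ with arbitrarily small supports, $\Gamma_0$ being smooth, such that locally
$$u=\Gamma_0*u+\sum_{\mu=1}^3\Gamma_\mu*\frac{\partial u}{\partial\bar z_\mu}. \tag{3.2}$$

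### Reduction to a compact set of frequencies

**Lemma III.2.** *There exist $\sigma\in C_c^\infty(\{\xi_1>0\})$ and $C>0$ such that all admissible $u$ satisfy*
$$\|u\|\le2\Big(\int_\Omega\|\sigma_y(D)u_y\|_p^p\,dy\Big)^{1/p}+C\|f\| .$$

**Proof.** For a symbol $\tau$ we abbreviate $[\tau]=(\int_\Omega\|\tau_y(D)u_y\|_p^pdy)^{1/p}$. If $y'$ has coordinates $(\rho',t',a')$, then $g_yy'$ has coordinates $(\rho\rho',tt',a+a'\sqrt{\rho/t})$. So the map $y\mapsto g_yy'$ has the constant Jacobian $\rho't'^2$.

Choose $\zeta\in C_c^\infty(V)$ equal to $1$ near $0$, and put $\zeta^L=\zeta(\cdot/L)$. We apply (3.2) to $u\circ g_y$ on $V+ie$ and obtain
$$\|(1-\zeta^L_y)(D)u_y\|_p\le C\int\epsilon_L(v)\big(\|u_{g_y(e-v)}\|_p+\|f_{g_y(e-v)}\|_p\big)\,dv,$$
where
$$\epsilon_L(v)=\sum_\mu\|(1-\zeta^L)(D)\Gamma_\mu(\cdot+iv)\|_1 .$$
The function $\epsilon_L$ is supported in a fixed small neighborhood of $0$, and $\int\epsilon_L\to0$ as $L\to\infty$. By Minkowski's inequality we can fix $L$ such that
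$$[1-\zeta^L]\le\tfrac14(\|u\|+\|f\|).$$

Next let $\theta$ be smooth, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. For $\Lambda\ge2$ put $\tau=\zeta^L\theta(\Lambda\xi_1)$. Let $y(\lambda)$ be the point with coordinates $(\lambda\rho,t,a)$. We integrate (3.1), for the symbol $\tau_ye^{-\langle\cdot,y\rangle}$, from $y$ to $y(\Lambda)$. This yields
$$\|\tau_y(D)u_y\|_p\le|\tau e^{(\Lambda-1)\xi_1}|_1\,\|u_{y(\Lambda)}\|_p+C_\Lambda\int_1^\Lambda\|f_{y(\lambda)}\|_p\,d\lambda .$$
The functions $\theta(s)e^{(1-1/\Lambda)s}$ form a bounded subset of the Schwartz space of $\mathbb R$. Hence $|\tau e^{(\Lambda-1)\xi_1}|_1$ is bounded independently of $\Lambda$, and
$$[\tau]\le C\Lambda^{-1/p}\|u\|+C_\Lambda\|f\| .$$
We fix $\Lambda$ with $C\Lambda^{-1/p}\le\frac14$ and put $\sigma=\zeta^L-\tau$. The claim now follows from $\|u\|\le[1-\zeta^L]+[\tau]+[\sigma]$. ∎

### Discretization

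We use a lattice in $\Omega$, in the spirit of the Whitney decompositions of [BBGR04]. Fix $M$ and $\eta$ as in Section II and put $q=1+\eta/4$. From now on constants $C$ may depend on $M$.

For $\iota=(j,k,l)\in\mathbb Z^3$ let $y_\iota$ be the point with
$$(\rho,t,a)=(q^{-j},\ q^{-j}M^{2k},\ lM^{-k}).$$
We write $g_\iota$ and $\tau_\iota$ for $g_{y_\iota}$ and $\tau_{y_\iota}$, and put
$$w_\iota=\det g_\iota=q^{-3j}M^{3k}.$$
By (2.1), $\tau_\iota(\xi)$ is the value of $\tau$ at $(q^{-j}\xi_1,\,M^kb-l,\,q^{-j}M^{2k}\delta)$.

The point $g_\iota^{-1}y$ stays in a compact subset of $\Omega$ exactly when
$$\rho\asymp q^{-j},\qquad t/\rho\asymp M^{2k},\qquad|M^ka-l|\le C. \tag{3.3}$$
In particular, for compact $W\subseteq\Omega$ the sets $g_\iota W$ have bounded overlap.

We fix a closed euclidean ball $W_0\subseteq\Omega$ around $e$, and define $\tau(D)U_\iota$ as the mean of $\tau(D)U(y)$ over $g_\iota W_0$.

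**Lemma III.3.** *Let $W\subseteq\Omega$ be compact and convex with $W\supseteq W_0$. Then the following estimates hold uniformly in $\iota$ and for $\tau$ in a bounded subset of $C_c^\infty(V)$:*

(i) $\displaystyle w_\iota\|\tau_\iota(D)U_\iota\|_p^p\le C\int_{g_\iota W_0}\|u_y\|_p^p\,dy$.

(ii) $\displaystyle\int_{g_\iota W}\|\tau_\iota(D)(U(y)-U_\iota)\|_p^p\,dy\le C\int_{g_\iota W}\|f_y\|_p^p\,dy$.

**Proof.** Replacing $u$ by $u\circ g_\iota$, we may assume that $g_\iota$ is the identity. Then $|\tau e^{\langle\cdot,y\rangle}|_1$ is bounded for $y\in W$, which gives (i). Assertion (ii) follows from (3.1) and the Poincaré inequality on $W$. ∎

Frequencies outside the closed cone are negligible in the following sense.

**Lemma III.4.** *For $\tau\in C_c^\infty(V\setminus\overline\Omega)$ and $\varepsilon>0$ there is a constant $C_\varepsilon$ such that all admissible $u$ satisfy*
$$\sum_\iota w_\iota\|\tau_\iota(D)U_\iota\|_p^p\le\varepsilon\|u\|^p+C_\varepsilon\|f\|^p .$$

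**Proof.** The cone $\Omega$ is self-dual. By a partition of unity we may therefore assume that there is a closed ball $W_1\subseteq\Omega$ with $\langle\xi,v\rangle\le-1$ for all $\xi\in\operatorname{supp}\tau$ and $v\in W_1$.

Let $\lambda\ge1$. By Lemma III.3(ii), we may replace $U_\iota$ by the mean of $U$ over $\lambda g_\iota W_1$, at the cost of a factor $2^p$ and an error $C_\lambda\|f\|^p$. The quantities $|\tau e^{\lambda\langle\cdot,v\rangle}|_1$ for $v\in W_1$ are bounded independently of $\lambda$. So is the overlap of the sets $\lambda g_\iota W_1$, whose volumes are $\lambda^3w_\iota|W_1|$. The new sum is thus at most $C\lambda^{-3}\|u\|^p$, and it remains to take $\lambda$ large. ∎

## IV. Solvability below the critical exponent

In this section we iterate Proposition II.4 through all scales and prove the main result.

### Approximation by holomorphic functions

**Theorem IV.1.** *For $1\le p<8$ there is a constant $C$ such that all admissible functions $u$ on $T$ satisfy*
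$$\inf_{G\in A^p}\|u-G\|\le C\,\big\||\bar\partial u|_*\big\| .$$

**Proof.** The condition $p<8$ is equivalent to $\kappa<3/p$. We may thus fix $M$ so large that the constant of Proposition II.4 satisfies
$$C_pM^\kappa\le\tfrac12M^{3/p}. \tag{4.1}$$
Choose a smooth $\psi$ supported in $[q^{-1},q]$ with $\sum_j\psi(q^{-j}s)=1$ for $s>0$. We regard $\psi$ as a function of $\xi_1$, so that $\psi\varphi=\psi$. Put
$$\pi=\varphi\,\omega(b)\chi(\delta),\qquad\pi^0=\psi\,\omega(b)\chi(2\delta).$$

Let $\varepsilon>0$ and $f=|\bar\partial u|_*$. We call a quantity *small* if it is at most $C\varepsilon\|u\|^p+C_\varepsilon\|f\|^p$, where $C$ is independent of $\varepsilon$ and both constants are independent of $u$.

*Step 1: Truncation.* Choose a finite set $\mathcal F\subseteq\mathbb Z^3$ with
$$\sum_{\iota\notin\mathcal F}\int_{g_\iota W_0}\|u_y\|_p^p\,dy\le\varepsilon\|u\|^p .$$
Put $U'_\iota=U_\iota$ for $\iota\in\mathcal F$ and $U'_\iota=0$ otherwise.

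The *neighbors* of $\iota=(j,k,l)$ are the indices $(j,k,l')$ with $|l'-l|\le1$ and the indices $(j,k+1,l')$ with $|l'-Ml|\le2M$. For neighbors $\iota'$, the elements $g_\iota^{-1}g_{\iota'}$ range over a finite set. Lemma III.3 therefore shows that
$$\sum_\iota\ \sum_{\iota'\text{ neighbor of }\iota}w_\iota\Big(\|\tau_\iota(D)(U_\iota-U'_{\iota'})\|_p^p+\|\tau_\iota(D)(U'_\iota-U'_{\iota'})\|_p^p\Big)\quad\text{is small}. \tag{4.2}$$
Here $\tau$ may vary from term to term within a fixed bounded subset of $C_c^\infty(V)$.

*Step 2: Comparison of consecutive scales.* In this step and the next we fix $j$ and omit it from the notation. All symbols $\varphi,\psi,\chi_k$ and all spectral conditions then refer to the variable $q^{-j}\xi$. This dilation leaves $b$ unchanged and does not affect Proposition II.4.

Put $\chi_k=\chi(M^{2k}\delta)$ and
$$S_k=\sum_l\pi_{kl}(D)U'_{kl}\in X_k,\qquad S_k^\pm=\big(1_{\{\pm\delta>0\}}(1-\chi_{k+1})\big)(D)S_k .$$
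Only finitely many $S_k$ are nonzero. The spectrum of $S_k^+$ is a compact subset of $\Omega\cap\{\delta\ge M^{-2k-2}\}$. Since $\chi_k\chi_{k+1}=\chi_{k+1}$, we have
$$S_k=S_{k+1}+S_k^++E_k, \tag{4.3}$$
where
$$E_k=S_k^-+\sum_{l,l'}(\varphi\,\chi_{k+1}\,\omega_{kl}\,\omega_{k+1,l'})(D)\big(U'_{kl}-U'_{k+1,l'}\big)\in X_k .$$

Only neighbors occur in the double sum, so its terms are controlled by (4.2). Further, $S_k^-=\sum_l\tau_{kl}(D)U'_{kl}$ with the fixed symbol
$$\tau=1_{\{\delta<0\}}(1-\chi(M^2\delta))\,\pi\in C_c^\infty(V\setminus\overline\Omega),$$
to which Lemma III.4 applies. The spectrum of each term meets the supports of boundedly many $\omega_{kl}$, and conversely. Hence
$$\sum_{j,k}q^{-3j}M^{3k}\|E_k\|_{X_k}^p\quad\text{is small}. \tag{4.4}$$

*Step 3: Propagation of the errors.* For large $k$ we put $R_k=N_k=0$. Going downwards, let $N_k$ be the correction which Proposition II.4 assigns to $R_{k+1}$, and set
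$$R_k=\varphi(D)(R_{k+1}+N_k)+E_k\in X_k .$$
By (4.1),
$$M^{3k/p}\|R_k\|_{X_k}\le\tfrac12M^{3(k+1)/p}\|R_{k+1}\|_{X_{k+1}}+M^{3k/p}\|E_k\|_{X_k}. \tag{4.5}$$

The recursion can be stopped after finitely many steps. Suppose that $|b|\le b_0$ on the spectra of all $E_k$. Then $|b|\le b_0+4M^{-k}$ on the spectrum of $R_k$. Choose $k_0$ such that $b_0\le M^{-k_0}$ and $E_k=0$ for $k<k_0$. For $k<k_0$ we put $N_k=0$ and $R_k=R_{k_0}$. At most $13$ terms contribute to the norms in question, so for these $k$
$$\|R_k\|_{X_k}\le C\|R_{k_0}\|_p\le C\|R_{k_0}\|_{X_{k_0}} .$$
Together with (4.4) and (4.5), this shows that
$$\sum_{j,k}q^{-3j}M^{3k}\|R_k\|_{X_k}^p\quad\text{is small}. \tag{4.6}$$

Now put
$$H_j=\sum_i(S_i^+-N_i).$$
This is a finite sum, so $H_j\in L^p(V)$ has compact spectrum in $\Omega$. It vanishes for all but finitely many $j$.

For every $k$ we have $\psi(D)R_k=\psi(D)(R_{k+1}+N_k+E_k)$. With (4.3) we obtain
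$$\psi(D)(S_k-R_k)=\psi(D)\sum_{i\ge k}(S_i^+-N_i).$$
The terms of $H_j$ with $i<k$ have spectrum in $\{\delta\ge M^{-2k}\}$, which is disjoint from the support of $\pi^0_{kl}$. Thus $\pi^0_{kl}(D)(S_k-H_j)=\pi^0_{kl}(D)R_k$. Since $\varphi\chi_k=1$ on that support, it follows that
$$\pi^0_{kl}(D)(U_{kl}-H_j)=\pi^0_{kl}(D)R_k+\sum_{|l'-l|\le1}(\pi^0_{kl}\,\omega_{kl'})(D)(U_{kl}-U'_{kl'}).$$
From (4.2) and (4.6) we conclude that
$$\sum_{\iota=(j,k,l)}w_\iota\|\pi^0_\iota(D)(U_\iota-H_j)\|_p^p\quad\text{is small}.\tag{4.7}$$

*Step 4: The holomorphic function.* We return to the undilated variable. Put $\psi_j=\psi(q^{-j}\xi_1)$ and
$$H=\sum_j\psi_j(D)H_j,\qquad G_y=e^{-\langle\cdot,y\rangle}(D)H .$$
As $H$ has compact spectrum in $\Omega$, the function $G$ is holomorphic on $T$ and $\|G_y\|_p$ decays exponentially in $|y|$. Hence $G\in A^p$. The function $u-G$ is admissible and has the same $\bar\partial$-derivative as $u$.

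Let $\sigma$ be as in Lemma III.2. On the support of $\sigma_y$ we have
$$\rho\xi_1\asymp1,\qquad|b-a|\le C\sqrt{\rho/t},\qquad t|\delta|\le C .$$
For a sufficiently small constant $c>0$, let $k=k(y)$ be the largest integer with $M^{2k}\le ct/\rho$. Then $\chi(2q^{-j}M^{2k}\delta)=1$ on the support of $\sigma_y\psi_j$. Consequently
$$\sigma_y(D)(u-G)_y=\sum_{j,l}(\sigma_ye^{-\langle\cdot,y\rangle})(D)\ \pi^0_{jkl}(D)\big(U(y)-H_j\big).$$
The norm $|\sigma_ye^{-\langle\cdot,y\rangle}|_1$ does not depend on $y$. Moreover, each index giving a nonzero term satisfies (3.3). So there are boundedly many such indices $\iota$, and for them $y\in g_\iota W$ with a fixed compact convex set $W\supseteq W_0$.

We integrate over $y$ and use Lemma III.3(ii) and (4.7). It follows that $\int_\Omega\|\sigma_y(D)(u-G)_y\|_p^p\,dy$ is small. By Lemma III.2, so is $\|u-G\|^p$.

For a suitable fixed $\varepsilon$ we have now proved that every admissible $u$ satisfies
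$$\operatorname{dist}(u,A^p)^p\le\tfrac12\|u\|^p+C\|f\|^p .$$
Finally we replace $u$ by $u-G'$ with $G'\in A^p$. This changes neither $f$ nor the left hand side. Taking the infimum over $G'$ gives $\operatorname{dist}(u,A^p)^p\le2C\|f\|^p$. ∎

### The bounded domain

**Theorem IV.2.** *Let $1\le p<\infty$. Then $\bar\partial$ is solvable in $L^p(\mathcal D_3)$ if and only if $p<8$.*

**Proof.** For $\mathcal D_3$ we have $\nu=\frac12$, so the necessity is Theorem I.3.

Let $p<8$. The Cayley transform $c(z)=(z-ie)(z+ie)^{-1}$ maps $T$ onto $\mathcal D_3$, and its complex Jacobian $J$ is a multiple of $\det(z+ie)^{-3}$. The map
$$v\mapsto u=J^{2/p}\,(v\circ c)$$
is an isometry of $L^p(\mathcal D_3)$ onto $L^p(T)$ which identifies the holomorphic functions. The Bergman metric of a bounded domain dominates a multiple of the euclidean one, and therefore
$$\big\||\bar\partial u|_*\big\|\le C\|\bar\partial v\|_{L^p(\mathcal D_3)} .$$

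If $v$ is smooth near $\overline{\mathcal D_3}$, then $u$ is admissible. Indeed, the derivatives of $c$ and of $\log J$ are bounded on $T$, and $|J(x+iy)|^2\le|J(x)|^2$ with $|J|^2\in L^1(V)$. For such $v$, Theorem IV.1 provides a holomorphic $G$ on $\mathcal D_3$ with
$$\|v-G\|_p\le C\|\bar\partial v\|_p. \tag{4.8}$$

Now let $\alpha\in Z^p$. As $\mathcal D_3$ is convex, $\alpha=\bar\partial v$ for a distribution $v$, and $v\in L^p_{\rm loc}$ by (3.2). Dilating and mollifying $v$, we find functions $v_i$, smooth near $\overline{\mathcal D_3}$, with
$$v_i\to v\ \text{ in }L^p_{\rm loc},\qquad\|\bar\partial v_i\|_p\le2\|\alpha\|_p .$$
The holomorphic functions $G_i$ given by (4.8) are locally bounded in $L^p$. By Montel's theorem a subsequence converges locally uniformly to a holomorphic function $G$. Then $\bar\partial(v-G)=\alpha$, and Fatou's lemma gives $\|v-G\|_p\le2C\|\alpha\|_p$. ∎

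**Corollary IV.3.** *For $7<p<8$ every form in $Z^p$ has a solution in $L^p(\mathcal D_3)$, but for some form in $Z^p$ the solution of minimal $L^2$-norm is not in $L^p(\mathcal D_3)$.*

**Proof.** The first assertion is contained in Theorem IV.2. The minimal solution depends linearly on the form and is continuous as a map into $L^2$. If it always belonged to $L^p$, the closed graph theorem would contradict Proposition I.5. ∎
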